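# Convergence of Band Husimi Distributions and Growth of Chern Indices under Strong Kicking

Claude

*Autonomous unpublished manuscript*

## Abstract

The band Husimi distribution (BHD) of a quantum map on the torus is the Husimi distribution of one level, averaged over the Bloch boundary conditions. BHDs have been expected to approach the microcanonical distribution when the map is strongly chaotic. For the kicked-Harper model, the BHD of every band is shown to do so uniformly in phase space as the kick strength $\gamma\to\infty$, for every rational value $q/p$ of the scaled Planck constant. An explicit rate is obtained for odd prime $p$. After an arbitrarily small random perturbation of the kicking potentials, the convergence holds in the semiclassical limit with $\gamma$ growing as a power of $p$. Growth of $\gamma$ cannot be dispensed with in the kicked-Harper model: uniform convergence fails for every fixed $\gamma$, and also along half-odd-integer values with $1\ll\gamma\ll\sqrt p$. Finally, for the perturbed model with $q=1$ and $p\ge7$, all the Chern indices are shown to exceed a power of $\gamma$ in modulus, with probability tending to one.

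## I. INTRODUCTION

A basic question in quantum chaos is how closely stationary states can imitate the invariant distributions of a chaotic classical system. For ergodic maps of the torus, almost all eigenstates become uniformly distributed when tested against a fixed observable [1]. For cat maps, this has been extended to all states of special bases [2] and to slowly shrinking regions [3]. Pointwise convergence is impossible, however, because the Husimi distribution of an eigenstate always has zeros [4].

Dana, Rutman, and Feingold [5] proposed to remove this obstruction by averaging over the boundary conditions (BCs); see also Ref. [6]. We work in their framework, with the evolution operator

$$
\hat U=e^{-i\kappa W(\hat v)}e^{-i\kappa V(\hat u)},\qquad [\hat u,\hat v]=2\pi i\rho,\qquad \kappa=\gamma/\rho . \tag{1}
$$

Here $V$ and $W$ are $2\pi$-periodic, and $V=W=\cos$ is the kicked-Harper (KH) model. For $\rho=q/p$ in lowest terms, the BCs are labeled by a Bloch vector $\mathbf w$ in a Brillouin zone (BZ), and there are $p$ quasienergy bands. The *band Husimi distribution* (BHD) $P_b(\mathbf R)$, $\mathbf R=(u,v)$, is the average over $\mathbf w$ of the Husimi distributions in band $b$. It is normalized on $T^2=[0,2\pi)^2$. We measure its distance from the microcanonical distribution by

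$$
d_b=\sup_{\mathbf R}\,\bigl|4\pi^2P_b(\mathbf R)-1\bigr| . \tag{2}
$$

For a single eigenstate, the analogous distance is never less than 1.

Reference [5] argued that BHDs are closer to classical distributions than eigenstate distributions are. It stated, without proof, the expectation that they become microcanonical for $\gamma\gg1$ in the semiclassical limit. It also relied on the picture of Leboeuf, Kurchan, Feingold, and Arovas [7], in which almost all the Chern indices $\sigma_b$ are nonzero under strong chaos. That picture is supported by numerical work [7,8] and by random-matrix models [9]. Faure [10] determined the indices semiclassically for time-independent Hamiltonians, which are integrable. We know of no earlier proof of either expectation for strongly kicked systems.

In this paper, we consider the KH model and the *perturbed model*

$$
V=\cos+\,\epsilon\xi,\qquad W=\cos+\,\epsilon\eta,\qquad 
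\xi(u)=\sum_{l\ge0}\frac{g_l\cos lu+g_l'\sin lu}{(1+l)^{s}} . \tag{3}
$$

The $g_l,g_l'$ are independent standard Gaussian variables and $\eta$ is an independent copy of $\xi$. The amplitude $\epsilon>0$ may be arbitrarily small and the integer $s\ge3$ arbitrarily large. The potentials are almost surely of class $C^{s-1}$, and they are the same at every kick. We obtain the following results.

(a) In the KH model, $\max_b d_b\to0$ as $\gamma\to\infty$, for every rational $\rho$. No band and no value of $\gamma$ is excluded. Along primes $p\to\infty$, it suffices that $\kappa\ge p^{19p}$.

(b) In the perturbed model with $\rho=1/p$, the mean of $\max_bd_b$ tends to zero as soon as $\epsilon\gamma/p^{s+3}\to\infty$.

(c) In the KH model with $\rho=1/p\to0$, uniform convergence fails at every fixed $\gamma$. It also fails along half-odd-integer $\gamma\to\infty$ with $\gamma^2/p\to0$. Thus the two limits in the expectation of Ref. [5] do not commute.

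(d) In the perturbed model with fixed $\rho=1/p$, $p\ge7$, the probability that $|\sigma_b|>\gamma^\beta$ for all $b$ tends to one as $\gamma\to\infty$, for any $0\le\beta<1/(2s)$.

Several ideas that we use have precedents. Kick phases have long been modeled as random [11], and equidistribution of phases on a torus is a standard tool for quantum graphs [12]. In other settings, small perturbations have been used to obtain weak equidistribution of all eigenstates, and averaging over deformations to obtain pointwise bounds [13]. The mechanism in (c) is Heller's scarring by short orbits [14]; we prove that it survives the averaging over a band.

The paper is arranged as follows. Section II fixes the notation. Results (a), (b), and (c) are derived in Secs. III, IV, and V. In Sec. VI, we study the set of band degeneracies, and in Sec. VII we use it to derive (d). Section VIII contains conclusions.

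## II. BLOCH MATRICES AND BHDs

Let $p\ge2$ (the case $p=1$ is trivial) and $\zeta=e^{2\pi i/p}$. The states with Bloch vector $\mathbf w$ form a $p$-dimensional space [5]. On it, $e^{i\hat u}=e^{iw_1}Z$ and $e^{i\hat v}=e^{iw_2}X$, where $Z|m\rangle=\zeta^{qm}|m\rangle$ and $X|m\rangle=|m-1\rangle$, with indices taken modulo $p$. Let $E_m$ and $E'_m$ project on the eigenvectors of $Z$ and $X$ with eigenvalue $\zeta^m$. For $x,y\in\mathbb R^p$, define

$$
U(x,y)=\exp\Bigl(-i\sum_m y_mE'_m\Bigr)\exp\Bigl(-i\sum_m x_mE_m\Bigr). \tag{4}
$$

Then $\hat U$ acts as $U(x(w_1),y(w_2))$, where

$$
x_m(w_1)=\kappa V(w_1+2\pi m/p),\qquad y_m(w_2)=\kappa W(w_2+2\pi m/p). \tag{5}
$$

The eigenvalues $e^{-i\omega_b}$ of (4) are labeled uniquely and continuously by

$$
\omega_1\le\dots\le\omega_p\le\omega_{p+1}\equiv\omega_1+2\pi,\qquad \sum_{b=1}^p\omega_b=\sum_m(x_m+y_m). \tag{6}
$$

Increasing one $x_m$ or $y_m$ by $2\pi$ shifts the labels cyclically by one. The eigenprojectors $\Pi_b(x,y)$ are therefore functions on $\mathbb T^2$, where $\mathbb T=(\mathbb R/2\pi p\mathbb Z)^p$. They are analytic outside the set $\Gamma\subset\mathbb T^2$ on which $U$ has a multiple eigenvalue. For the KH model, $\sum_mx_m=\sum_my_m=0$.

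A shift of $w_1$ or $w_2$ by $2\pi/p$ amounts to conjugation by a power of $X$ or $Z$, and it preserves the labels. Averages over the BZ can thus be replaced by averages over $[0,2\pi]^2$, which we write as $\langle\cdots\rangle$. At degeneracies, any measurable choice of orthonormal eigenvectors respecting this equivalence may be used. Our estimates do not depend on that choice.

For $\mathbf n\in\mathbb Z^2$, the operator $e^{i(n_1\hat u+n_2\hat v)}$ acts as $e^{i\mathbf n\cdot\mathbf w}M_{\mathbf n}$, where $M_{\mathbf n}$ is $Z^{n_1}X^{n_2}$ times a constant phase. A Husimi distribution is a Gaussian smoothing of a Wigner distribution. The Husimi distribution of an eigenstate, folded onto $T^2$ and multiplied by $4\pi^2$, is therefore

$$
H_{b,\mathbf w}(\mathbf R)=\sum_{\mathbf n}e^{-\pi\rho|\mathbf n|^2/2}\,e^{i\mathbf n\cdot(\mathbf w-\mathbf R)}\,{\rm tr}(M_{\mathbf n}\Pi_b)\ \ge0, \tag{7}
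$$

and $4\pi^2P_b=\langle H_{b,\mathbf w}\rangle$. It follows that

$$
d_b\le\sum_{\mathbf n\ne0}e^{-\pi\rho|\mathbf n|^2/2}|c_b(\mathbf n)|,\qquad 
c_b(\mathbf n)=\bigl\langle e^{i\mathbf n\cdot\mathbf w}\,{\rm tr}(M_{\mathbf n}\Pi_b)\bigr\rangle . \tag{8}
$$

The Gaussian weights in (8) sum to at most $(1+\sqrt{2/\rho})^2\le6p$.

Below, $C$ and $c$ denote positive constants that may change from line to line. They are absolute unless a dependence is indicated.

## III. UNIFORM CONVERGENCE IN THE KICKED-HARPER MODEL

In this section, we show that *in the KH model, $\max_bd_b\to0$ as $\gamma\to\infty$ for every fixed $\rho=q/p$. If $p$ is an odd prime, then for all $q$ and $\gamma$*

$$
\max_b d_b\le C\,p^3\,\kappa^{-1/(6p)} . \tag{9}
$$

For $a\in\mathbb R^p$, put $\lambda(a)=\sum_ma_m\zeta^m$. Then $a\cdot x(w_1)=\kappa\,{\rm Re}[\lambda(a)e^{iw_1}]$, so that

$$
\bigl|\bigl\langle e^{in_1w_1+ia\cdot x(w_1)}\bigr\rangle\bigr|=\bigl|J_{n_1}(\kappa|\lambda(a)|)\bigr| . \tag{10}
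$$

The Bessel functions satisfy $|J_n(t)|\le t^{-1/3}$ for all integers $n$ and all $t>0$ [15].

Let $\mathbb S$ be the closure in $\mathbb T$ of the plane $\{({\rm Re}\,z\zeta^m)_m:z\in\mathbb C\}$. It is a connected subtorus. A character $e^{ia\cdot x}$ of $\mathbb T$ is trivial on $\mathbb S$ exactly when $\lambda(a)=0$. By Eq. (10) and its analogue for $y$, every character $G$ of $\mathbb T^2$ satisfies

$$
\langle G(x,y)\rangle\to\int_{\mathbb S^2}G,\qquad \sup_{\mathbf n\neq0}\bigl|\langle e^{i\mathbf n\cdot\mathbf w}G(x,y)\rangle\bigr|\to0 \tag{11}
$$

as $\kappa\to\infty$. The integral is taken with the normalized Haar measure. By uniform approximation, (11) holds for every continuous $G$.

The discriminant of $U$ is analytic on $\mathbb S^2$. It is nonzero at $y=0$, $x_m={\rm Re}\,z\zeta^m$, for small generic $z$. Hence $\Gamma\cap\mathbb S^2$ has Haar measure zero. Given $\delta>0$, choose a continuous function $0\le\chi\le1$ that vanishes near $\Gamma$ and has $\int_{\mathbb S^2}(1-\chi)<\delta$. We have

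$$
|c_b(\mathbf n)|\le\langle1-\chi\rangle+\bigl|\langle e^{i\mathbf n\cdot\mathbf w}\,{\rm tr}(M_{\mathbf n}\,\chi\Pi_b)\rangle\bigr| . \tag{12}
$$

The entries of $\chi\Pi_b$ are continuous and $M_{\mathbf n}$ is unitary. Equation (11) then gives $\limsup_{\kappa\to\infty}\sup_{\mathbf n\ne0}|c_b(\mathbf n)|\le\delta$. Together with Eq. (8), this proves the first assertion.

To obtain a rate, we need a bound on small gaps. Let ${\rm gap}(x,y)=\min_b(\omega_{b+1}-\omega_b)$. We claim that, for any fixed $y$ and uniformly distributed $x$,

$$
\mathbb P({\rm gap}<\delta)\le p^2\delta . \tag{13}
$$

This is an estimate of Minami type, and we adapt the argument of Combes, Germinet, and Klein [16]. The number of eigenvalues in an arc $I$ is $N_I=\sum_m{\rm tr}[E_m1_I(U)]$. For $t\ge1$, ${\rm tr}(E_mU^t)$ is a polynomial in $e^{-ix_m}$ with no constant term. The average of ${\rm tr}[E_m1_I(U)]$ over $x_m$ alone is therefore $|I|/2\pi$.

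When $x_m$ increases by $2\pi$, each $\omega_b$ moves monotonically to $\omega_{b+1}$. Thus $N_I-1\le N_I^{(m)}$, where $N_I^{(m)}$ is computed with $x_m$ replaced by an independent copy. It follows that

$$
\mathbb E[N_I(N_I-1)]\le\sum_m\mathbb E\bigl\{{\rm tr}[E_m1_I(U)]\,N_I^{(m)}\bigr\}=(p|I|/2\pi)^2 .
$$

Summing over $\lceil2\pi/\delta\rceil$ equally spaced arcs of length $2\delta$ gives (13). The same argument applies with $x$ and $y$ interchanged. Adding one constant to all the $x_m$ does not change the gap, so (13) also holds on the subtorus $\sum_mx_m=0$.

Now let $p$ be an odd prime. Suppose that $n_1\ne0$; the case $n_2\neq0$ is treated identically. We fix $w_2$ and estimate the average over $w_1$. On $\sum_m x_m=0$, the projector $\Pi_b$ is $2\pi$-periodic in the coordinates $x_1,\dots,x_{p-1}$.

For $\delta\le1$, let $\chi$ equal 0 where ${\rm gap}\le\delta$, equal 1 where ${\rm gap}\ge2\delta$, and be linear in the gap in between. By first-order perturbation theory, the gap is $2$-Lipschitz in each coordinate. The partial derivatives of $\Pi_b$ have rank at most 2 and norm at most $C/{\rm gap}$. Hence the functions $1-\chi$ and ${\rm tr}(M_{\mathbf n}\chi\Pi_b)$ are bounded by 1 and are $C/\delta$-Lipschitz in each coordinate.

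Convolve either function, in each coordinate, with a Jackson kernel of degree at most $N$. Such a kernel is positive and has first absolute moment at most $C/N$. The resulting trigonometric polynomial has the same mean as the function and differs from it by at most $Cp/(\delta N)$. By the Cauchy–Schwarz inequality, the moduli of its coefficients sum to at most $(2N+1)^{(p-1)/2}\le(pN)^{p/2}$.

For a nonzero frequency $a$ of this polynomial, $\lambda(a)=\sum_{m=1}^{p-1}a_m\zeta^m$ is a nonzero algebraic integer, because $\zeta,\dots,\zeta^{p-1}$ are linearly independent over $\mathbb Q$. Its $p-1$ conjugates form complex-conjugate pairs and have moduli at most $pN$. Their product is a nonzero integer, so $|\lambda(a)|\ge(pN)^{-p/2}$.

The constant term contributes nothing to the second term of (12), since $n_1\ne0$. By (13), it contributes at most $2p^2\delta$ to the first. Using Eq. (10) for all the other terms, we find

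$$
|c_b(\mathbf n)|\le C\left[p^2\delta+\frac{p}{\delta N}+(pN)^{2p/3}\kappa^{-1/3}\right].
$$

Take $N=\lfloor\kappa^{1/(3p)}/p\rfloor$ and $\delta=(pN)^{-1/2}$. The last term is then at most $\kappa^{-1/9}$, and $|c_b(\mathbf n)|\le Cp^2\kappa^{-1/(6p)}$. If $N=0$, this bound holds trivially because $|c_b(\mathbf n)|\le1$. Equation (8) now gives (9).

## IV. BHDs FOR PERTURBED KICKING POTENTIALS

The bound (9) requires very large $\gamma$ when $p$ is large. We show here that *in the model (3), for all $\rho=q/p$, $\gamma$, and $\epsilon$,*

$$
\mathbb E\max_bd_b\le C_s\left(\frac{p^{s+4}}{\epsilon\kappa}\right)^{1/2}. \tag{14}
$$

For $q=1$ we have $\kappa=\gamma p$, and (14) is result (b).

We first show that the phases at two values of $w_1$ are nearly independent. Let $u_m=w_1+2\pi m/p$ and $0<\Delta\le\pi/p$. For $(a,a')\in\mathbb R^{2p}$, define the functional

$$
\nu(f)=\sum_m\,[a_mf(u_m)+a'_mf(u_m+\Delta)],
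$$

and put $|\nu|^2=|a|^2+|a'|^2$. Expanding $f$ in a Fourier series gives $|\nu(f)|^2\le C_s\|f\|_{H^s}^2{\rm Var}\,\nu(\xi)$, where $H^s$ is the Sobolev space.

Let $\varphi$ be a smooth function equal to 1 on $[0,\pi]$ and supported in $(-\pi/2,3\pi/2)$. Take the periodic function

$$
f(u)=\sum_m\varphi\bigl(p(u-u_m)\bigr)\left[a_m+(a'_m-a_m)\frac{u-u_m}{\Delta}\right].
$$

Its terms have disjoint supports, $\nu(f)=|\nu|^2$, and $\|f\|^2_{H^s}\le C_sp^{2s-1}(p\Delta)^{-2}|\nu|^2$. Therefore

$$
{\rm Var}\,\nu(\xi)\ge c_s\,p^{3-2s}\Delta^2|\nu|^2 . \tag{15}
$$

Now let $\Delta$ be the distance from $w_1-w_1'$ to $(2\pi/p)\mathbb Z$. Let $\varrho$ be the density of $(x(w_1),x(w_1'))$ relative to the normalized Haar measure on $\mathbb T^2$. By (15), its Fourier coefficient at $l\in\mathbb Z^{2p}$ has modulus at most $e^{-\Lambda|l|^2}$, with $\Lambda=c_s(\epsilon\kappa\Delta)^2p^{1-2s}$. Since $\sum_{k\in\mathbb Z}e^{-\Lambda k^2}\le1+4/\Lambda$, we obtain

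$$
\sup|\varrho-1|\le\exp\left[\frac{C_s\,p^{2s}}{(\epsilon\kappa\Delta)^2}\right]-1 . \tag{16}
$$

In particular, $\|\varrho-1\|_{L^1}\le\min\{2,\ C_sp^{2s}(\epsilon\kappa\Delta)^{-2}\}$. The average of this bound over $w_1$ and $w_1'$ is at most $C_sp^{s+1}/(\epsilon\kappa)$. The same statements hold for $y$.

Suppose that $n_1\ne0$. Fix $W$ and $w_2$, and put $G(x)={\rm tr}[M_{\mathbf n}\Pi_b(x,y(w_2))]$, so that $|G|\le1$. The correlation $\mathbb E[G(x(w_1))\overline{G(x(w_1'))}]$ differs from the constant $|\int_{\mathbb T}G|^2$ by at most $\|\varrho-1\|_{L^1}$. That constant drops out upon averaging against $e^{in_1(w_1-w_1')}$. Applying the Cauchy–Schwarz inequality in $w_2$, we get

$$
\mathbb E|c_b(\mathbf n)|^2\le C_s\,p^{s+1}/(\epsilon\kappa).
$$

The case $n_2\ne0$ is identical. Finally, $\mathbb E\max_b|c_b(\mathbf n)|\le[\sum_b\mathbb E|c_b(\mathbf n)|^2]^{1/2}$, and Eq. (8) gives (14).

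## V. SCARS THAT SURVIVE THE BAND AVERAGE

We return to the KH model, with $\rho=1/p$, and establish two statements. *For every fixed $\gamma>0$,*

$$
\liminf_{p\to\infty}\ \frac1p\sum_b\bigl|4\pi^2P_b(\mathbf 0)-1\bigr|\ \ge\ (1+4\pi^4\gamma^4)^{-1/4}. \tag{17}
$$

*If $2\gamma$ is an odd integer, there is a set $\mathcal B$ of at least $p/5-2$ bands such that*

$$
\frac1p\sum_{b\in\mathcal B}4\pi^2P_b(\mathbf R_0)\le C\left(\frac{\gamma^2}p+\frac1\gamma\right),\qquad \mathbf R_0=(\pi/2,\pi/2). \tag{18}
$$

Thus, for such $\gamma$ with $1\ll\gamma\ll\sqrt p$, about one fifth of the BHDs, or more, almost vanish at $\mathbf R_0$.

Both statements rest on two relations. First, the Bloch decomposition of a normalized coherent state $|\mathbf R\rangle\in L^2(\mathbb R)$ gives, for any continuous $f$,

$$
\langle\mathbf R|f(\hat U)|\mathbf R\rangle=\frac1p\sum_b\bigl\langle f(e^{-i\omega_b})H_{b,\mathbf w}(\mathbf R)\bigr\rangle . \tag{19}
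$$

Since ${\rm tr}\,M_{\mathbf n}=0$ unless $\mathbf n\in p\mathbb Z^2$, Eq. (7) also shows that $p^{-1}\sum_bH_{b,\mathbf w}(\mathbf R)\le C$.

The second relation ties the band label to the quasienergy. Extend the labels by $\omega_{b+p}=\omega_b+2\pi$, and let $\psi(t)=t-\lfloor t\rfloor-1/2$. Because $\sum_{b=1}^p\omega_b=0$,

$$
\max\{b:\omega_b\le\omega\}=\frac{p\omega}{2\pi}+\frac p2-\sum_{b=1}^p\psi\Bigl(\frac{\omega-\omega_b}{2\pi}\Bigr).
$$

For every $T\ge1$, $\psi$ lies between two trigonometric polynomials of degree $T$ with means $\pm1/(2T+2)$ [17]. Applying this at $\omega=\omega_b$ and just below it, we get

$$
\left|\frac bp-\frac12-\frac{\omega_b}{2\pi}\right|\le\frac1{2T+2}+\frac{C_T}p\sum_{t=1}^T|{\rm tr}\,U^t| . \tag{20}
$$

Consider first a fixed $\gamma$, and put $K=2\pi\gamma$. The classical map $\Phi$ is $v\to v+K\sin u$, followed by $u\to u-K\sin v$. It is analytic and has a hyperbolic fixed point at $(0,\pi)$. The fixed points of each iterate $\Phi^t$, $t\ge1$, therefore form a null set in $T^2$.

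This implies that $p^{-1}{\rm tr}\,U^t\to0$ uniformly in $\mathbf w$, by the following standard argument [18]. Let ${\rm Op}$ denote Weyl quantization. The Egorov and product formulas hold in operator norm on $L^2(\mathbb R)$, hence uniformly in $\mathbf w$. With cyclicity of the trace, they give $p^{-1}{\rm tr}[U^t{\rm Op}(k)]\to0$ for $k=g\,(f\circ\Phi^t-f)$ and smooth $f,g$ on $T^2$. Sums of such symbols, with $f=e^{iu}$ and $f=e^{iv}$, give every smooth $k$ supported away from the fixed points. The remainder $p^{-1}{\rm tr}[U^t{\rm Op}(1-k)]$ is asymptotically bounded by the $L^2$ norm of $1-k$, which can be made arbitrarily small.

Equation (20) now shows that $\omega_b-2\pi b/p+\pi\to0$, uniformly in $b$ and $\mathbf w$. Since $\sum_b\zeta^{-b}=0$, Eq. (19) becomes

$$
\langle\mathbf 0|\hat U|\mathbf 0\rangle=-\frac1p\sum_b\zeta^{-b}\,[4\pi^2P_b(\mathbf 0)-1]+o(1).
$$

In the variables $(\hat Q,\hat P)=(\hat u,\hat v)/\sqrt{2\pi\rho}$, the operator $e^{2i\kappa}\hat U$ converges strongly to $e^{iK\hat P^2/2}e^{iK\hat Q^2/2}$, by dominated convergence. A Gaussian integration gives

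$$
|\langle\mathbf 0|\hat U|\mathbf 0\rangle|\to\sqrt2\,\bigl|(1-iK)^2+1\bigr|^{-1/2}=(1+K^4/4)^{-1/4},
$$

which proves (17).

Next, let $K$ be an odd multiple of $\pi$. Consider a coherent state centered at a point whose two coordinates lie in $\pi/2+\pi\mathbb Z$. At such a point the cosine is linear up to cubic terms. Each factor of (1) therefore acts on the state as a translation by $\pm K$, up to a phase and a norm error $C\kappa\rho^{3/2}=C\gamma/\sqrt p$. Starting from $\mathbf R_0$, the four translations in $\hat U^2$ are $(0,K)$, $(K,0)$, $(0,-K)$, and $(-K,0)$. They return the state to $\mathbf R_0$. By Eq. (19), there is then a real $\theta$ such that

$$
\frac1p\sum_b\bigl\langle|e^{-2i\omega_b}-e^{-2i\theta}|^2H_{b,\mathbf w}(\mathbf R_0)\bigr\rangle\le C\gamma^2/p . \tag{21}
$$

We shall use Eq. (20) with $T=2$, which requires two traces. Put $S_\lambda(w)=p^{-1}\sum_me^{-i\lambda\cos(w+2\pi m/p)}$. Since $|J_0(t)|\le|t|^{-1/2}$,

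$$
\langle|S_\lambda|^2\rangle=\frac1p\sum_jJ_0\bigl(2\lambda\sin(\pi j/p)\bigr)\le\min\bigl\{1,\ p^{-1}+C|\lambda|^{-1/2}\bigr\}.
$$

Direct computation from Eq. (4) gives $p^{-1}{\rm tr}\,U=S_\kappa(w_1)S_\kappa(w_2)$ and

$$
\frac1p{\rm tr}\,U^2=\frac1p\sum_{k,l=0}^{p-1}\zeta^{kl}\,S_{\lambda_k}\Bigl(w_1+\frac{\pi k}p\Bigr)S_{\lambda_l}\Bigl(w_2+\frac{\pi l}p\Bigr),\qquad\lambda_k=2\kappa\cos\frac{\pi k}p .
$$

The matrix $(\zeta^{kl})$ has norm $\sqrt p$, and $\sum_k\langle|S_{\lambda_k}|^2\rangle\le2+C\sqrt{p/\gamma}$. Both normalized traces thus have mean square at most $C(1/p+1/\gamma)$. By Chebyshev's inequality, the right-hand side of (20) is at most $1/6+1/60$, except on a set of $\mathbf w$ of relative measure at most $C(1/p+1/\gamma)$.

Let $\mathcal B$ consist of the $b$ for which $b/p-\theta/2\pi$ is at distance at least $1/5$ from $\frac12\mathbb Z$. It has at least $p/5-2$ elements. For $b\in\mathcal B$ and nonexceptional $\mathbf w$, the number $(\omega_b-\theta)/2\pi$ is at distance at least $1/60$ from $\frac12\mathbb Z$. By (21), these $\mathbf w$ contribute at most $C\gamma^2/p$ to the left-hand side of (18). The exceptional ones contribute at most $C(1/p+1/\gamma)$, by the bound following Eq. (19). Since $\gamma\ge1/2$, this proves (18).

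## VI. THE SET OF DEGENERACIES

From now on, $q=1$ and $p\ge7$. Chern indices change only at degeneracies, so we need information about $\Gamma$. The family (4) has only $2p$ parameters, and the usual genericity arguments for arbitrary unitary matrices do not apply to it. We prove two facts.

(i) *The set $\Gamma$ has codimension at least 3. Consequently, its $h$-neighborhood has volume at most $C_ph^3$.*

(ii) *For each $b$ there is a point $z_0\in\mathbb T^2$ at which $\omega_b=\omega_{b+1}$ has multiplicity exactly 2, with the following property. Near $z_0$, band $b$ is degenerate precisely on $\{F=0\}$, where $F$ is an analytic map into $\mathbb R^3$ and both $\partial_xF$ and $\partial_yF$ have rank 3.*

For (i), consider $A=\sum_m\alpha_mE_m$ and $B=\sum_m\alpha'_mE'_m$, with $(\alpha,\alpha')\in\mathbb C^{2p}$. Thus $A$ is diagonal and $B$ is circulant. Let $Y$ be the algebraic cone on which $\dim\ker(A-B)\ge2$. We intersect $Y$ with the subspace $\mathcal L$ defined by $B=kX+k'X^{-1}$, which has dimension $p+2$. There the kernel equation is

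$$
kf_{m+1}+k'f_{m-1}=\alpha_mf_m .
$$

If $k=k'=0$, two of the $\alpha_m$ must vanish, which leaves $p-2$ dimensions. If exactly one of $k,k'$ vanishes, the recursion has first order and the kernel has dimension at most 1.

If $kk'\ne0$, we use one dimension to scale $k$ to 1. A two-dimensional kernel then requires the product around the cycle of the transfer matrices $T_m=\begin{pmatrix}\alpha_m&-k'\\1&0\end{pmatrix}$ to be the identity. Taking determinants gives $k'^p=1$, so $k'$ has finitely many values. Moreover,

$$
T_{m+1}T_mT_{m-1}=\begin{pmatrix}*&k'^2-k'\alpha_m\alpha_{m+1}\\ \alpha_{m-1}\alpha_m-k'&-k'\alpha_m\end{pmatrix}.
$$

Wherever $\alpha_m\ne0$, the entries $\alpha_{m-1},\alpha_m,\alpha_{m+1}$ are therefore determined by the other $p-3$. (This count is familiar from the theory of frieze patterns [19].) The only remaining point is $\alpha=0$. Hence $\dim(Y\cap\mathcal L)\le p-2$ in all cases.

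Every irreducible component of $Y$ is a cone, so it meets $\mathcal L$ at the origin. Intersection with $\mathcal L$ then lowers its dimension by at most the codimension $p-2$ of $\mathcal L$ [20]. Thus $\dim_{\mathbb C}Y\le2p-4$.

Now $e^{-i\omega}$ is a multiple eigenvalue of $U(x,y)$ exactly when the point $\alpha_m=e^{-ix_m}$, $\alpha'_m=e^{i(y_m-\omega)}$ belongs to $Y$. The unit torus in $\mathbb C^{2p}$ is totally real, so it meets $Y$ in real dimension at most $2p-4$. Allowing $\omega$ to vary gives $\dim\Gamma\le2p-3$. In the variables $e^{ix_m},e^{iy_m}$, the set $\Gamma$ is compact and real algebraic. A compact real algebraic set of dimension $d$ can be covered by $O(h^{-d})$ balls of radius $h$ [21]. This proves (i).

For (ii), suppose that $U(z_0)$ has an eigenspace $\mathcal E$ of dimension 2. Near $z_0$, restrict $U$ to the continuation of $\mathcal E$, and write it as $e^{-iG}$ in an analytic orthonormal frame. Let $F$ be the traceless part of the $2\times2$ Hermitian matrix $G$. At $z_0$, the derivatives $\partial G/\partial x_m$ and $\partial G/\partial y_m$ are the compressions of $E_m$ and $E'_m$ to $\mathcal E$. It suffices that each of these two families span all the Hermitian operators on $\mathcal E$. The label $b$ can afterwards be adjusted by adding multiples of $2\pi$ to one of the $x_m$.

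For real $\alpha,\alpha'$, the matrix $(B+i)(B-i)^{-1}(A-i)(A+i)^{-1}$ has the form (4). Its fixed vectors are $(A+i)f=(B+i)f$, with $f\in\ker(A-B)$. Passing from $f$ to these vectors multiplies the Hermitian form of each $E_m$ or $E_m'$ by a positive number. It is therefore enough to verify the spanning property on $\ker(A-B)$.

Take $\alpha_2=1/2$ and $\alpha_m=1$ for $3\le m\le p-1$. Write $B_{mn}=k_{m-n}$, with $k_{-m}=\bar k_m$ and $k_0=0$. For $2\le m\le p-2$, set $k_m=ta_m$, where $t$ is small and real, $a_{\pm3}=e^{\pm i\pi/4}$, and the other $a_m$ in this range equal 1. Put $a_{\pm1}=0$. The Schur complement of $A-B$ on the sites $0,1$ is

$$
\begin{pmatrix}\alpha_0&-\bar k_1\\-k_1&\alpha_1\end{pmatrix}+O\bigl((|t|+|k_1|)^2\bigr).
$$

By the implicit function theorem, it vanishes for suitable $\alpha_0,\alpha_1,k_1=O(t^2)$. The kernel then has dimension exactly 2. It has a basis $f,g$ with $(f_0,f_1)=(1,0)$, $(g_0,g_1)=(0,1)$, and

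$$
f_m=ta_m/\alpha_m+O(t^2),\qquad g_m=ta_{m-1}/\alpha_m+O(t^2)\qquad(2\le m\le p-1).
$$

In this basis, the forms of $E_0$ and $E_1$ span the real diagonal matrices. The off-diagonal entry for $E_3$ is $t^2e^{-i\pi/4}+O(t^3)$. For $E_4$ it is $t^2e^{i\pi/4}+O(t^3)$ if $p\ge8$, and $it^2+O(t^3)$ if $p=7$. These two entries are linearly independent over $\mathbb R$ for small $t\neq0$, so the $E_m$ span.

For the $E'_j$, put $\tilde f(j)=\sum_mf_m\zeta^{-jm}$, and similarly for $g$. Then

$$
|\tilde f|^2=1+O(t),\qquad \overline{\tilde f}\,\tilde g=\zeta^{-j}+O(t),\qquad \frac{|\tilde f|^2-|\tilde g|^2}{t}=2\cos\frac{4\pi j}p+O(t).
$$

The four functions $1$, $\cos(2\pi j/p)$, $\sin(2\pi j/p)$, and $\cos(4\pi j/p)$ are linearly independent. Hence the $E'_j$ also span for small $t\ne0$. This proves (ii).

## VII. CHERN INDICES UNDER STRONG KICKING

In this section, we consider the model (3) with fixed $\epsilon$, $s$, and $\rho=1/p$, $p\ge7$. We show that *for each $\gamma>0$ all the bands are almost surely free of degeneracies, and for $0\le\beta<1/(2s)$*

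$$
\lim_{\gamma\to\infty}\mathbb P\Bigl(\min_b|\sigma_b|>\gamma^\beta\Bigr)=1 . \tag{22}
$$

The idea is to find many small changes of $V$, on disjoint sets, each of which shifts $\sigma_b$ by $\pm1$. Constants may now depend on $p$, $s$, and $\epsilon$.

Write $z(\mathbf w)=(x(w_1),y(w_2))$ for $\mathbf w$ in the BZ, $[0,2\pi/p]^2$. Fix $\kappa$ and a bound on the $C^1$ norms of $V$ and $W$. If the surface $z(\mathbf w)$ meets $\Gamma$, then one of $O(h^{-2})$ grid points of the BZ is mapped within $O(h)$ of $\Gamma$. By (16) and fact (i), this has probability $O(h^3)$ for each grid point. Letting $h\to0$ proves the first assertion.

The Chern index is then

$$
\sigma_b=\frac1p+\frac i{2\pi}\int_{\rm BZ}{\rm tr}\bigl(\Pi_b[\partial_{w_1}\Pi_b,\partial_{w_2}\Pi_b]\bigr)\,d\mathbf w . \tag{23}
$$

The constant $1/p$ comes from the quasiperiodicity of the Bloch basis and plays no role below. We use only that the integrand is local in $\mathbf w$, and that $\sigma_b$ changes by $\pm1$ when a one-parameter deformation passes through a single nondegenerate zero of $F$ [22]. Since $\kappa\ge\gamma$, it suffices to prove $\mathbb P(|\sigma_b|\le\kappa^\beta)\to0$ for each $b$.

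*A typical set of potentials.* Take $z_0$ and $F$ from fact (ii), and choose $e\in\mathbb R^p$ with $\partial_xF(z_0)e\ne0$. The vectors $\dot x=\kappa^{-1}dx/dw_1$ and $\dot y=\kappa^{-1}dy/dw_2$ do not depend on $\kappa$. They are independent Gaussian vectors, and they are nondegenerate, as one sees by taking $a'=-a$ and $\Delta\to0$ in (15). Put

$$
\mathcal J(z,\mathbf w)=\det\bigl[\partial_xF(z)\dot x(w_1),\ \partial_yF(z)\dot y(w_2),\ \partial_xF(z)e\bigr].
$$

At $z=z_0$ this is a nonzero bilinear form in $\dot x$ and $\dot y$. It is therefore almost surely nonzero at the center $\mathbf w^*$ of the BZ.

Let $\mathcal G$ be the event that $\|V\|_{C^2},\|W\|_{C^2}\le L$ and $|\mathcal J(z_0,\mathbf w^*)|\ge1/L$. Then $\mathbb P(\mathcal G)\to1$ as $L\to\infty$. There are a number $0<r<\pi/(2p)$ and a small ball $\mathcal O$ about $z_0$, both deterministic and depending on $L$, such that on $\mathcal G$

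$$
|\mathcal J(z,\mathbf w)|\ge1/(2L)\qquad\text{for } z\in\mathcal O,\ |\mathbf w-\mathbf w^*|_\infty\le r. \tag{24}
$$

From here on, constants may also depend on $L$.

*Small changes of $V$.* Choose $\beta'$ with $2\beta<\beta'<1/s$, and a small $\mu>0$. Set

$$
M=\lfloor\kappa^{\beta'}\rfloor,\qquad h=\mu M/\kappa^2 .
$$

Constants will not depend on $\mu$ or $\kappa$. Divide the interval $|w_1-w_1^*|\le r$ into $M$ equal intervals $I_j$. Let $\chi_j$ be rescaled copies of one smooth bump function, supported inside $I_j$ and equal to 1 on its middle half. Take $a_j$ uniform in $[0,2\pi p)^p$ and $\tau_j$ uniform in $\{0,1\}$, all independent of each other and of $V,W$. Replace $x(w_1)$ by

$$
x(w_1)+\sum_j\chi_j(w_1)\,(a_j+\tau_jhe). \tag{25}
$$

By Eq. (5), this amounts to adding to $V$ a function $f$ with $\|f\|_{H^s}\le CM^s/\kappa\to0$. The Cameron–Martin space of $\xi$ is $H^s$. The laws of $V$ and $V+f$ thus differ by at most $C\|f\|_{H^s}$ in total variation, and they are mutually absolutely continuous [23]. We may therefore replace $\sigma_b$ by the Chern index $\tilde\sigma_b$ of the modified system.

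By locality of the integrand in (23),

$$
\tilde\sigma_b=\sigma^0+\sum_j\tau_jD_j , \tag{26}
$$

where $\sigma^0$ does not depend on the $\tau_j$, and $D_j$ depends only on $V$, $W$, and $a_j$. The integer $D_j$ is the change of the index along the deformation

$$
z_j(\mathbf w,t)=\bigl(x(w_1)+\chi_j(w_1)(a_j+te),\ y(w_2)\bigr),\qquad w_1\in I_j,\quad 0\le t\le h .
$$

Call $(\mathbf w,t)$ a *crossing* if band $b$ is degenerate at $z_j(\mathbf w,t)$. Almost surely there is none at $t=0$ or $t=h$. Call a crossing *regular* if $w_1$ is in the middle half of $I_j$, $|w_2-w_2^*|\le r$, and $z_j\in\mathcal O$.

On $\mathcal G$, the map $F\circ z_j$ has bounded first and second derivatives in the variables $(\kappa w_1,\kappa w_2,t)$ near a regular crossing. Its Jacobian at that crossing is bounded below by (24). Since $h\to0$, the inverse function theorem gives a constant $\delta>0$ such that, for large $\kappa$,

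$$
|\mathbf w-\mathbf w'|_\infty\ge\delta/\kappa \tag{27}
$$

whenever $(\mathbf w,t)$ is a regular crossing and $(\mathbf w',t')$ is any other crossing of $z_j$.

Let $N_j$ be the number of regular crossings of $z_j$. Put $N_j'=N_j$ if $z_j$ has more than one crossing in total, and $N'_j=0$ otherwise. Then $N_j-N_j'\in\{0,1\}$, and $N_j-N_j'=1$ implies $D_j=\pm1$. We now show that $N_j$ has mean of order at least $\mu$, while $N_j'$ has mean of order at most $\mu^2$.

*Lower bound for $N_j$.* Split the coordinates as $x=(x',x'')$, where $x'\in\mathbb R^3$ and $\partial_{x'}F(z_0)$ is invertible. Split $a_j=(a',a'')$ in the same way. The set $\{F=0\}\cap\mathcal O$ contains a graph $x'=\phi(x'',y)$ over a product $\mathcal X\times\mathcal Y$ of small balls.

Fix $V$, $W$, and $a''$. Consider the $(\mathbf w,t)$ in the range allowed for regular crossings, such that the $(x'',y)$ coordinates of $z_j$ lie in $\mathcal X\times\mathcal Y$. For each of them, exactly one value of $a'$ modulo $2\pi p$ puts $z_j$ on the graph. On $\mathcal G$, the map $(\mathbf w,t)\mapsto a'$ has Jacobian $\kappa^2|\mathcal J|/|\det\partial_{x'}F|\ge c\kappa^2$. Applying the area formula and then integrating over $a''$, we get

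$$
\mathbb E(N_j\mid V,W)\ge c\,\frac{\kappa^2h}M\ {\rm meas}\{w_2:\ |w_2-w_2^*|\le r,\ y(w_2)\in\mathcal Y\}.
$$

By (16), the mean of the last factor tends to a positive constant and its variance tends to zero. Hence, on $\mathcal G$ and outside an event of probability $o(1)$,

$$
\mathbb E(N_j\mid V,W)\ge c_1\mu\qquad\text{for all } j. \tag{28}
$$

*Upper bound for $N_j'$.* Fix $a_j$, and cover the strip $w_1\in I_j$ of the BZ by a grid of mesh $h/\kappa$. It has at most $C\kappa^2/(h^2M)$ points. On $\mathcal G$, each crossing counted by $N_j'$ yields a pair of grid points $\mathbf w,\mathbf w'$ with three properties:

1. $z_j(\mathbf w,0)$ is within $Ch$ of $\{F=0\}\cap\mathcal O$;
2. $z_j(\mathbf w',0)$ is within $Ch$ of $\Gamma$;
3. $|\mathbf w-\mathbf w'|_\infty\ge\delta/(2\kappa)$, and $\mathbf w$ is at a distance at least $c$ from the BZ boundary.

By (27), distinct regular crossings yield distinct pairs.

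Take a pair with property 3, and suppose that $|w_1-w_1'|\ge\delta/(2\kappa)$. By (16), $(x(w_1),x(w_1'))$ has a bounded joint density. It is independent of $W$, and $y(w_2')$ also has a bounded density. Because $\partial_xF$ has rank 3, property 1 restricts $x(w_1)$ to a set of volume at most $Ch^3$, whatever the value of $y(w_2)$. By fact (i), property 2 restricts $(x(w_1'),y(w_2'))$ to a set of volume at most $Ch^3$. The two properties therefore hold together with probability at most $Ch^6$.

If instead $|w_2-w_2'|\ge\delta/(2\kappa)$, the same argument applies with $\partial_yF$ in place of $\partial_xF$. Summing over the pairs gives

$$
\mathbb E(1_{\mathcal G}N_j')\le C\left(\frac{\kappa^2}{h^2M}\right)^2h^6=C_1\mu^2 . \tag{29}
$$

*Distribution of the index.* By (29) and Markov's inequality, the part of $\mathcal G$ on which $\sum_j\mathbb E(N_j'\mid V,W)>c_1\mu M/2$ has probability at most $2C_1\mu/c_1$. Take any other $(V,W)$ in $\mathcal G$ for which (28) holds.

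Given $V$ and $W$, the variables $N_j-N_j'$ are independent and take the values 0 and 1. Their sum has mean at least $c_1\mu M/2$. By Chebyshev's inequality, at least $c_1\mu M/4$ of the $D_j$ equal $\pm1$, with probability $1-O(1/\mu M)$.

Condition now on everything except the corresponding $\tau_j$. By Eq. (26), $\tilde\sigma_b$ is then a constant plus a symmetric binomial variable with at least $c_1\mu M/4$ trials. As in the Littlewood–Offord problem [24], it takes any one value with probability at most $C(\mu M)^{-1/2}$. Since $\kappa^\beta M^{-1/2}\to0$, we conclude that

$$
\limsup_{\kappa\to\infty}\ \mathbb P(|\sigma_b|\le\kappa^\beta)\le1-\mathbb P(\mathcal G)+2C_1\mu/c_1 .
$$

Letting $\mu\to0$ and then $L\to\infty$ proves (22).

## VIII. CONCLUSIONS

Averaging over the BCs of a single level is enough to produce a classical distribution in the uniform sense. In the KH model, the BHD of every band tends to the microcanonical distribution under strong kicking, which the Husimi distribution of an individual eigenstate cannot do. The order of the limits matters, however. Scars survive the averaging at every fixed $\gamma$, and Eq. (18) shows that no threshold of the form $\gamma\ge\gamma_0(p)$ with $\gamma_0(p)=o(\sqrt p)$ can guarantee uniform convergence. For randomly perturbed potentials, a polynomial threshold suffices. For the same potentials, the Chern-index picture of Ref. [7] holds in a stronger form: with probability tending to one, every index is nonzero and large.

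Several questions remain open. For the unperturbed KH model, there is a wide range between the necessary scale $\sqrt p$ and the sufficient condition $\kappa\ge p^{19p}$. Our convergence results come from equidistribution of the kick phases, not from classical ergodicity, and they do not decide whether BHDs converge weakly at fixed $\gamma$. Equation (22) has been proved only for $\epsilon>0$ and fixed $p$, and we do not claim that its exponent is optimal.
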